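# When are Toeplitz operators dense in the Toeplitz algebra?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia proved that, on the Bergman space of the ball and on the Fock space, Toeplitz operators with bounded symbols are norm dense in the C\*-algebra they generate. Dewage asked whether this holds on every domain. We show that it does not. It fails on a bounded planar domain, on a smooth bounded pseudoconvex domain in $\mathbb C^2$, and on a real-algebraic one in $\mathbb C^3$. On the other hand, it holds on all bounded convex domains, strongly pseudoconvex domains and finite type domains in $\mathbb C^2$, and on irreducible bounded symmetric domains for all standard weights. In these cases the Toeplitz algebra equals the algebra of band-dominated operators, which answers a second question of Dewage. We also prove the Axler–Zheng–Suárez compactness theorem on all bounded convex domains and on finite type domains in $\mathbb C^2$.

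## 1. Introduction

Let $\Omega\subset\mathbb C^n$ be a domain and $\mu$ a measure on $\Omega$ with positive continuous density. Unless stated otherwise, $\mu$ is Lebesgue measure $dV$. Let $H=A^2(\Omega,\mu)$ be the Bergman space, $K$ its kernel, $k_z$ the normalized kernels, and $P:L^2(\mu)\to H$ the orthogonal projection. Write $T_fu=P(fu)$ and $\widetilde S(z)=\langle Sk_z,k_z\rangle$. Put
$$\mathcal T^1=\overline{\{T_f:f\in L^\infty\}}^{\,\|\cdot\|},\qquad \mathcal T=C^*(T_f:f\in L^\infty).$$

Given a distance $d$ on $\Omega$, a bounded operator $D$ on $L^2(\mu)$ has *propagation at most $R$* if $\chi_ED\chi_F=0$ whenever $d(E,F)>R$. Norm limits of operators of finite propagation form the C\*-algebra $\mathrm{BDO}$ of *band-dominated* operators. Put
$$\mathcal A=\{S\in\mathcal B(H):SP\in \mathrm{BDO}\}.$$

### Previous results

Xia [X] proved $\mathcal T^1=\mathcal T$ for the ball and the Fock space. Fulsche [Fu] reproved the Fock case by quantum harmonic analysis, and Hagger [H2] proved $\mathcal T=\mathcal A$ there.

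Dewage [D] proved $\mathcal T^1=\mathcal T$ on irreducible bounded symmetric domains of rank $r$ and multiplicity $a$, for standard weights $\nu>-1+(r-1)a/2$. This restriction is still present in [DDO]. It excludes, for example, the unweighted space of every matrix ball of rank at least two. Questions (2) and (5) of [D] ask:

- Is $\mathcal T=\mathcal A$ on bounded symmetric domains?
- Is $\mathcal T^1=\mathcal T$ on every domain in $\mathbb C^n$?

Axler–Zheng [AZ] and Suárez [S] showed that the Berezin transform $\widetilde S$ detects compactness in $\mathcal T$ on the disc and the ball. Hagger [H1] extended this to bounded symmetric domains, and Wang–Xia [WX] to smooth strongly pseudoconvex domains. Wang and Xia also describe $\mathcal T$ on those domains as an essential commutant, a result closely related to $\mathcal T=\mathcal A$.

For general convex or finite type domains, the compactness results known to me concern positive symbols [COT], or continuous symbols under further hypotheses [ČŞ, DŞ]. The criterion can fail for nonstandard radial weights on the disc [LW].

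### New results

Following Zimmer [Z], $\Omega$ has *bounded intrinsic geometry* if it carries a complete Kähler metric $g$ with bounded sectional curvature and positive injectivity radius, together with a $C^2$ function $\lambda$ such that $i\partial\bar\partial\lambda\asymp g$ and $|\partial\lambda|_g$ is bounded. By [Z], this class includes all bounded convex domains, strongly pseudoconvex domains, pseudoconvex finite type domains in $\mathbb C^2$, bounded homogeneous domains and Teichmüller spaces.

**Theorem A.** We have $\mathcal T^1=\mathcal T=\mathcal A$ in each of the following cases.

1. $\Omega$ has bounded intrinsic geometry, and $d$ is the Bergman distance.
2. $\Omega$ is an irreducible bounded symmetric domain with any standard weight $\nu>-1$, and $d$ is the Bergman distance.
3. $\Omega=\mathbb C^n$, $d$ is Euclidean, and $d\mu=e^{-\varphi}dV$ with $\varphi\in C^2$ and $i\partial\bar\partial\varphi\asymp i\partial\bar\partial|z|^2$.

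**Theorem B.** On the unweighted Bergman space of each of the following domains, some product of two Toeplitz operators with bounded symbols lies outside $\mathcal T^1$:

1. a bounded domain in $\mathbb C$;
2. a bounded pseudoconvex domain in $\mathbb C^2$ with $C^\infty$ boundary;
3. for each $n\ge3$, the bounded pseudoconvex domain with smooth real-algebraic boundary
$$\{(z,w)\in\mathbb C^2\times\mathbb C^{n-2}:\ |w|^2+|z_1z_2(z_1-z_2)|^2+|z|^8<1\}.$$

By Theorem A(1), the dimensions in (2) and (3) are the least possible. Indeed, smooth bounded planar domains are strongly pseudoconvex, and bounded pseudoconvex domains with real-analytic boundary have finite type.

**Theorem C.** Let $\Omega$ be a bounded convex domain in $\mathbb C^n$, or a smooth bounded pseudoconvex domain of finite type in $\mathbb C^2$. A bounded operator $S$ on $A^2(\Omega)$ is compact if and only if $S\in\mathcal T$ and $\widetilde S(z)\to0$ as $z\to\partial\Omega$.

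### Method

The starting point is the density theorem of Esmeral and Maximenko [EM] for radial Toeplitz operators on the Fock space. Their idea is to turn a uniqueness property of the symbol map into uniform approximation. At infinity they do this with Wiener's division lemma. On the remaining finite part they use Hahn–Banach and the identity theorem; Berger and Coburn [BC] used a similar duality for compact operators.

A general domain has no convolution structure. We instead make the identity theorem uniform over $\Omega$, and Hahn–Banach then gives a substitute for Wiener division (Proposition 2). The counterexamples are domains on which uniqueness fails asymptotically.

## 2. A division theorem without a group

Let $g$ be a smooth complete Hermitian metric on $\Omega$, with distance $d$ and open balls $B(x,R)$. Let $\mathbb B$ be the unit ball of $\mathbb C^n$. In this section we assume:

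**(G)** There is $\kappa\ge1$ such that each $x\in\Omega$ admits a holomorphic embedding $\Phi_x:\mathbb B\to\Omega$ with $\Phi_x(0)=x$, and a zero-free holomorphic function $h_x$ on $\mathbb B$, satisfying
$$\kappa^{-1}|v|\le|\Phi_x'(\zeta)v|_g\le\kappa|v|,\qquad \kappa^{-1}|h_x|^2dV\le\Phi_x^*\mu\le\kappa|h_x|^2dV .$$

Put $U_x=\Phi_x(\mathbb B)$, $V_x=\Phi_x(\frac12\mathbb B)$ and $\delta=1/(4\kappa)$. Comparing lengths of paths gives
$$B(x,r/\kappa)\subset\Phi_x(r\mathbb B)\subset B(x,\kappa r),\qquad 0<r\le1. \tag{1}$$

A $\delta$-separated subset of $B(x,4\delta)$ pulls back to a $\delta/\kappa$-separated subset of $\mathbb B$, so its cardinality is uniformly bounded. Thus every $4\delta$-ball is covered by boundedly many $\delta$-balls. Since $d$ is a length metric, induction on the radius gives a bound $N(R)$ for the cardinality of $\delta$-separated subsets of $R$-balls. In particular, $B(x,R)$ is covered by at most $N(R)$ sets $V_y$ with $y\in B(x,R)$.

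Fix a maximal $\delta$-separated set $\{x_j\}$ and a Borel partition $\Omega=\bigsqcup E_j$ with $E_j\subset B(x_j,\delta)$. Each point lies in at most $N(R)$ of the balls $B(x_j,R)$.

For an open set $W\subset\Omega$, let $P_W$ and $K_W$ be the projection and kernel of $A^2(W,\mu)$, regarded as a subspace of $L^2(\mu)$ by extension by zero. If $U_y\subset W$, the mean value inequality for $h_y\cdot(u\circ\Phi_y)$ bounds $\int_{V_y}K_W(z,z)\,d\mu$ uniformly. Hence
$$\int_{B(x,R)}K_W(z,z)\,d\mu\le C_R\qquad\text{whenever }W\supset B(x,R+\kappa). \tag{2}$$

Call $F(z,w)$ *sesqui-holomorphic* if it is holomorphic in $(z,\bar w)$. Write $\|F\|_W$ for its norm in $L^2(W\times W,\mu\otimes\mu)$.

**Lemma 1 (uniform identity theorem).** For all $R,\varepsilon>0$ there is $C$ such that, for every $x\in\Omega$ and every sesqui-holomorphic $F$ on $\Omega\times\Omega$,
$$\|F\|_{B(x,R)}\le\varepsilon\|F\|_{B(x,R+\kappa)}+C\int_{B(x,\kappa)}|F(z,z)|\,d\mu(z).$$

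*Proof.* Otherwise there are points $o_k$ and functions $F_k$ with
$$\|F_k\|_{B(o_k,R+\kappa)}=1,\qquad \|F_k\|_{B(o_k,R)}>\varepsilon,\qquad\int_{B(o_k,\kappa)}|F_k(z,z)|\,d\mu\to0 .$$
For sequences $y_k,y_k'\in B(o_k,R)$, consider
$$G_k(\zeta,\xi)=h_{y_k}(\zeta)\,F_k\big(\Phi_{y_k}(\zeta),\Phi_{y_k'}(\xi)\big)\,\overline{h_{y_k'}(\xi)} .$$
By (G) and (1), these functions are bounded in $L^2(\mathbb B\times\mathbb B)$, so they form a normal family. Call the sequence $(y_k,y_k')$ *null* if $G_k\to0$ locally uniformly. In that case $F_k\to0$ in the norm of $L^2(V_{y_k}\times V_{y'_k})$.

The sequence $(o_k,o_k)$ is null. Indeed, every subsequential limit of the corresponding $G_k$ is sesqui-holomorphic and vanishes on the diagonal, so it vanishes identically.

Suppose $(y_k,y_k')$ is null, and let $p_k,p_k'\in B(o_k,R)$ satisfy $d(p_k,y_k)\le\delta$ and $d(p'_k,y'_k)\le\delta$. By (1),
$$\Phi_{p_k}\big(\tfrac\delta\kappa\mathbb B\big)\subset B(y_k,2\delta)\subset V_{y_k},$$
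and likewise for $p_k'$. So every limit function associated with $(p_k,p_k')$ vanishes near the origin, hence everywhere. Thus $(p_k,p_k')$ is null.

Dividing minimizing geodesics from $o_k$ into $\lceil R/\delta\rceil$ equal steps shows that every sequence of pairs is null. Covering $B(o_k,R)$ by at most $N(R)$ sets $V_y$ now gives $\|F_k\|_{B(o_k,R)}\to0$, a contradiction. ∎

**Proposition 2 (approximate division).** For all $R,\varepsilon>0$ there is $C$ with the following property. If $\|D\|\le1$ and $D$ has propagation at most $R$, then there is $f$ with $\|f\|_\infty\le C$ and $\|PD|_H-T_f\|\le\varepsilon$.

*Proof.* Put $S=PD|_H$. Let $X=\sum_i s_i\langle\cdot,v_i\rangle u_i$ be the singular value decomposition of a trace class operator on $H$, extended by zero on $H^\perp$. Its kernel $X(z,w)=\sum_i s_iu_i(z)\overline{v_i(w)}$ is sesqui-holomorphic. The diagonal $X^\Delta(z)=X(z,z)$ is integrable, and
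$$\operatorname{tr}(T_fX)=\int fX^\Delta\,d\mu. \tag{3}$$
For every $t>0$, Cauchy–Schwarz gives
$$\sum_j\|X\|_{B(x_j,t)}\le\sum_i s_i\sum_j\|\chi_{B(x_j,t)}u_i\|\,\|\chi_{B(x_j,t)}v_i\|\le N(t)\|X\|_{\mathcal S_1}. \tag{4}$$

Put $r=R+1$, $B_j=B(x_j,r)$ and $W_j=B(x_j,r+\kappa)$. Since $D\chi_{E_j}=\chi_{B_j}D\chi_{E_j}$,
$$|\operatorname{tr}(SX)|=\Big|\sum_j\sum_is_i\langle D\chi_{E_j}u_i,\chi_{B_j}v_i\rangle\Big|\le\sum_j\|\chi_{B_j}X\chi_{B_j}\|_{\mathcal S_1}.$$
The double series converges absolutely by (4).

The range of $X$ consists of holomorphic functions, so
$$\chi_{B_j}X\chi_{B_j}=(\chi_{B_j}P_{W_j})(\chi_{W_j}X\chi_{B_j}).$$
The two factors have Hilbert–Schmidt norms at most $C_r^{1/2}$, by (2), and $\|X\|_{W_j}$. Hence
$$|\operatorname{tr}(SX)|\le C_r^{1/2}\sum_j\|X\|_{W_j}.$$
Apply Lemma 1 to each term, with radius $r+\kappa$ and tolerance $\varepsilon/\big(C_r^{1/2}N(r+2\kappa)\big)$. Summing with (4) and bounded overlap gives
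$$|\operatorname{tr}(SX)|\le\varepsilon\|X\|_{\mathcal S_1}+C\|X^\Delta\|_{L^1}, \tag{5}$$
where $C$ does not depend on $D$ or $X$.

Give $\mathcal S_1(H)\oplus L^1(\mu)$ the norm $\varepsilon\|X\|_{\mathcal S_1}+C\|\phi\|_{L^1}$. By (5) and Hahn–Banach, the functional $(X,X^\Delta)\mapsto\operatorname{tr}(SX)$ extends to this space with norm at most one. So there are $E\in\mathcal B(H)$ and $f\in L^\infty$ with $\|E\|\le\varepsilon$, $\|f\|_\infty\le C$ and
$$\operatorname{tr}(SX)=\operatorname{tr}(EX)+\int fX^\Delta\,d\mu\qquad\text{for all }X .$$
By (3), $S=E+T_f$. ∎

**Corollary 3.** If (G) holds and $P\in\mathrm{BDO}$, then $\mathcal T^1=\mathcal T=\mathcal A$.

*Proof.* Since $P\in\mathrm{BDO}$, the C\*-algebra $\mathcal A$ contains every $T_f$. Thus $\mathcal T^1\subset\mathcal T\subset\mathcal A$. If $S\in\mathcal A$, then $S=P(SP)|_H$ is a norm limit of compressions of finite propagation operators. So $S\in\mathcal T^1$ by Proposition 2. ∎

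## 3. Proof of Theorem A

The next lemma uses the additive Schwarz iteration from domain decomposition. It requires no off-diagonal kernel estimates.

**Lemma 4.** Assume (G), and suppose that
$$\|v-Pv\|^2\le C\int|\bar\partial v|_g^2\,d\mu\qquad\text{for all smooth }v\in L^2(\mu). \tag{6}$$
Then $P\in\mathrm{BDO}$.

*Proof.* Write $U_j=U_{x_j}$ and $N=N(\kappa)$, and define the strongly convergent sum
$$L=\sum_j(\chi_{U_j}-P_{U_j}).$$
Then $0\le L\le N$, $L$ vanishes on $H$, and $L$ has propagation at most $2\kappa$.

The sets $\Phi_{x_j}(\frac14\mathbb B)$ cover $\Omega$. Transplant to each chart a fixed bump function equal to one on $\frac14\mathbb B$, and normalize. This gives a locally finite partition of unity $\theta_j\in C_c^\infty(U_j)$ with $|d\theta_j|_g$ uniformly bounded.

For $u\in L^2(\mu)$, put $u_j=P_{U_j}u$ and $v=\sum\theta_ju_j$. Then $v$ is smooth, and
$$\langle Lu,u\rangle=\sum_j\|u-u_j\|^2_{L^2(U_j)},\qquad v-u=\sum_j\theta_j(u_j-u),\qquad\bar\partial v=\sum_j(u_j-u)\bar\partial\theta_j .$$
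By bounded overlap and (6),
$$\|u-Pu\|\le\|u-v\|+\|v-Pv\|\le C'\langle Lu,u\rangle^{1/2}.$$
So $L\ge c>0$ on $H^\perp$. The finite propagation operators $(I-L/N)^m$ therefore converge to $P$ in norm. ∎

We now check the hypotheses of Corollary 3 in the three cases.

**Case 1.** Zimmer [Z] proves the following for a domain with bounded intrinsic geometry:

- it is pseudoconvex;
- $g$ may be taken to be the Bergman metric, and this metric is bi-Lipschitz to the Kobayashi metric;
- there are embeddings $\Phi_x$ satisfying the metric estimate in (G).

The measure condition in (G) holds with $h_x=\det\Phi_x'$.

We use the Donnelly–Fefferman estimate [DF, B]. On a pseudoconvex domain, let $\psi$ be a $C^2$ strictly plurisubharmonic function with $i\partial\psi\wedge\bar\partial\psi\le i\partial\bar\partial\psi$. Then for each $\bar\partial$-closed $(0,1)$-form $\alpha$, the equation $\bar\partial u=\alpha$ has a solution with
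$$\int|u|^2dV\le C\int|\alpha|^2_{i\partial\bar\partial\psi}dV,$$
provided the right side is finite. Take $\psi$ to be a small positive multiple of $\lambda$ and $\alpha=\bar\partial v$. Then $v-u\in H$, which gives (6).

**Case 2.** Use the Harish-Chandra realization, with Jordan determinant $\Delta(z,w)$ and genus $p$. Put $s=\nu+p$. Then $d\mu=\Delta(z,z)^\nu dV$ and $K(z,w)=c\,\Delta(z,w)^{-s}$.

The group $G=\operatorname{Aut}(\Omega)_0$ acts transitively and isometrically, and $\gamma^*\mu=|\det\gamma'|^{2s/p}\mu$ for $\gamma\in G$. The power $(\det\gamma')^{s/p}$ has a holomorphic branch because $\Omega$ is convex. Translating one small chart at the origin therefore gives (G).

Multiplication by $\Delta(z,z)^{s/2}$ identifies $L^2(\mu)$ with $L^2$ of the invariant measure $\Delta(z,z)^{-p}dV$. We regard the latter as a subspace of $L^2(G)$. In this picture the kernel of $P$ at $(\gamma_10,\gamma_20)$ has modulus $b(\gamma_2^{-1}\gamma_1)$, where
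$$b(\gamma)=c\,\Delta(\gamma0,\gamma0)^{s/2}.$$
Since $s-p=\nu>-1$, for some $q\in(1,2)$ we have
$$\int_Gb^q=c'\int_\Omega\Delta(z,z)^{qs/2-p}\,dV<\infty .$$

The Kunze–Stein theorem [C] states that $\|F*b\|_2\le C_q\|F\|_2\|b\|_q$ for $1\le q<2$ on connected semisimple Lie groups with finite centre. Hence the part of the kernel of $P$ where $d(z,w)>R$ defines an operator of norm at most
$$C_q\|b\,\chi_{\{d(\gamma0,0)>R\}}\|_q,$$
which tends to zero as $R\to\infty$. Thus $P\in\mathrm{BDO}$.

**Case 3.** Take $\Phi_x(\zeta)=x+\zeta$. By the standard uniform $\partial\bar\partial$-lemma (see [SV]), on each unit ball $\varphi$ differs from a pluriharmonic function by a uniformly bounded function. This gives (G). Hörmander's $L^2$ estimate gives (6). ∎

## 4. Proof of Theorem B

All three examples use the same obstruction. Its model is the subspace $\{(a,b,a+b)\}$ of $\mathbb C^3$. In a real orthonormal basis of this subspace, compressions of diagonal matrices are symmetric, but their products need not be.

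**Lemma 5.** Let $\chi_1,\chi_2,\chi_3$ be the indicator functions of a measurable partition of $\Omega$. Suppose $u_k,v_k$ are bounded sequences in $H$ such that
$$\|\chi_1v_k\|+\|\chi_2u_k\|+\|\chi_3(u_k-v_k)\|\to0, \tag{7}$$
$$\limsup_k\operatorname{dist}(\chi_1u_k,H)>0. \tag{8}$$
Then $T_{\chi_2}T_{\chi_1}\notin\mathcal T^1$.

*Proof.* The functionals $\Lambda_k(S)=\langle Su_k,v_k\rangle-\langle Sv_k,u_k\rangle$ are uniformly bounded. By (7), $u_k\bar v_k-v_k\bar u_k\to0$ in $L^1$ on each of the three pieces. Thus $\Lambda_k(T_f)\to0$ for every $f\in L^\infty$, and so $\Lambda_k(S)\to0$ for every $S\in\mathcal T^1$.

Now take $S=T_{\chi_2}T_{\chi_1}$ and put $Q=I-P$. By (7), $Sv_k\to0$. Also $\chi_1u_k-\chi_2v_k=u_k-v_k+o(1)$, so $Q\chi_2v_k=Q\chi_1u_k+o(1)$. Since $\chi_1u_k\perp\chi_2v_k$,
$$\langle Su_k,v_k\rangle=\langle P\chi_1u_k,\chi_2v_k\rangle=-\langle Q\chi_1u_k,Q\chi_2v_k\rangle=-\|Q\chi_1u_k\|^2+o(1).$$
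By (8), $\Lambda_k(S)\not\to0$. ∎

### 4.1. A planar domain

Write $D(a,r)$ for an open disc. For $k\ge2$ put
$$a_k=2^{-k},\qquad \epsilon_k=e^{-k^2},\qquad b_k=a_k+\epsilon_k,\qquad D_k=D(a_k,2^{-k-2}).$$
The discs $D_k$ are disjoint, lie in $D(1,1)$, and accumulate only at $0$. Define the domain
$$\Omega=D(1,1)\setminus\bigcup_k\Big(\overline{D(a_k,\epsilon_k^2)}\cup\overline{D(b_k,\epsilon_k^2)}\Big).$$

Let $Z_1=\bigcup_k D(a_k,\epsilon_k/3)$, $Z_2=\bigcup_k D(b_k,\epsilon_k/3)$ and $Z_3=D(0,2)\setminus(Z_1\cup Z_2)$. Put
$$f_k=\frac1{k(z-a_k)},\qquad g_k=\frac1{k(z-b_k)} .$$
Their squared norms in $A^2(\Omega)$ are at most $2\pi k^{-2}\log(2/\epsilon_k^2)=O(1)$. Moreover,
$$\int_{Z_1}|g_k|^2+\int_{Z_2}|f_k|^2+\int_{Z_3}|f_k-g_k|^2\to0. \tag{9}$$
Indeed, the region outside $D_k$ contributes $O(1/k)$. Inside $D_k$, the substitution $z=a_k+\epsilon_k\zeta$ shows that each integral is $O(k^{-2})$. For the third integral, this uses the integrability of $|\zeta(\zeta-1)|^{-2}$ away from $0$ and $1$.

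Let $A_k$ be the union of the three disjoint annuli
$$\epsilon_k^2<|z-a_k|<\epsilon_k/3,\qquad\epsilon_k^2<|z-b_k|<\epsilon_k/3,\qquad2\epsilon_k<|z-a_k|<2^{-k-2}.$$
We claim that for large $k$ and every $F$ holomorphic on $\Omega\cap D_k$,
$$\int_{A_k}|\chi_{Z_1}f_k-F|^2\ge\pi/3. \tag{10}$$

On an annulus with radii $r<R$, a holomorphic function with Laurent coefficient $c_{-1}$ has squared $L^2$ norm at least $2\pi|c_{-1}|^2\log(R/r)$. For large $k$, each of our annuli has $\log(R/r)\ge k^2/2$.

Let $\alpha,\beta$ be the coefficients $c_{-1}$ of $F$ on the first two annuli. By Cauchy's theorem, its coefficient on the third is $\alpha+\beta$. So the integral in (10) is at least
$$\pi k^2\big(|k^{-1}-\alpha|^2+|\beta|^2+|\alpha+\beta|^2\big)\ge\pi/3 .$$

By (9) and (10), Lemma 5 applies with $u_k=f_k$, $v_k=g_k$ and $\chi_i=\chi_{Z_i}$. ∎

### 4.2. A smooth pseudoconvex domain in $\mathbb C^2$

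Keep the planar notation of §4.1. Fix a smooth convex function $\eta$ with $\eta(t)=0$ for $t\le-1$ and $\eta(t)=t$ for $t\ge1$. It is nondecreasing, and $\eta(t)\ge\max(t,0)$. Put
$$\Pi_k=(|z-a_k|^2+\epsilon_k^4)(|z-b_k|^2+\epsilon_k^4),\qquad\ell_k=t_k\big(z-\tfrac{11}{16}2^{-k}\big),$$
$$\psi_k=\eta(\log\Pi_k+2\operatorname{Re}\ell_k).$$
Each $\psi_k$ is smooth, nonnegative and subharmonic.

We have $\operatorname{Re}z>\frac{12}{16}2^{-k}$ on $D_k$, and $\operatorname{Re}z<\frac{10}{16}2^{-k}$ on $D_j$ for $j>k$. So we can choose $t_k>0$ large enough that
$$\psi_k=\log\Pi_k+2\operatorname{Re}\ell_k\ \text{ on }D_k,\qquad\psi_k=0\ \text{ on }D_j\text{ for all }j>k.$$

Choose integers $1=m_1<m_2<\cdots$ with $\|\psi_k\|_{C^k(D(0,2))}\le2^{-k}m_k/m_{k-1}$. Then $\psi=\sum_{k\ge2}\psi_k/m_k$ is smooth and subharmonic on $D(0,2)$, and
$$m_k\psi\ge\psi_k\ \text{ everywhere},\qquad m_k\psi\le\psi_k+1\ \text{ on }D_k. \tag{11}$$

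Let $\sigma(z)=\eta(4|z|^2-3)$. This function vanishes on every $D_k$, and $\sigma<1$ exactly on the unit disc $\mathbb D$. Define
$$\Omega'=\{(z,w)\in D(0,2)\times\mathbb C:\ |w|^2e^{\psi(z)}+\sigma(z)<1\}\subset\mathbb D^2 .$$
The defining function is smooth and plurisubharmonic. At a boundary point with $w\neq0$, its $w$-derivative is nonzero. At a boundary point with $w=0$, we have $|z|=1$ and $d\sigma\ne0$. Thus $\Omega'$ is a smooth bounded pseudoconvex domain.

Put $\omega_k=e^{2\operatorname{Re}\ell_k-m_k\psi}(1-\sigma)^{m_k}$. Integration in $w$ shows that
$$J_kF=(m_k/\pi)^{1/2}e^{\ell_k(z)}F(z)\,w^{m_k-1}$$
is an isometry from $L^2(\mathbb D,\omega_k)$ into $L^2(\Omega')$. By (11), $\omega_k\le1/\Pi_k$ on $\mathbb D$ and $\omega_k\ge1/(e\Pi_k)$ on $D_k$. With $q_k=(z-a_k)(z-b_k)$, it follows that
$$|q_k|^2\omega_k\le1\ \text{ on }\mathbb D,\qquad|q_k|^2\omega_k\ge\frac1{4e}\ \text{ on }A_k. \tag{12}$$

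Take $u_k=J_k(q_kf_k)$, $v_k=J_k(q_kg_k)$ and $\chi_i(z,w)=\chi_{Z_i}(z)$. The functions $u_k,v_k$ are holomorphic. They are bounded in norm, since
$$\|u_k\|^2\le k^{-2}\int_{\mathbb D}(|z-a_k|^2+\epsilon_k^4)^{-1}=O(1),$$
and similarly for $v_k$. Condition (7) follows from (9) and (12).

The projection $P$ commutes with rotations in $w$, so $P(\chi_1u_k)=J_kF_k$ for some $F_k$ holomorphic on $\mathbb D$. By (10) and (12), for large $k$,
$$\operatorname{dist}(\chi_1u_k,H)^2=\int_{\mathbb D}\Big|\chi_{Z_1}f_k-\frac{F_k}{q_k}\Big|^2|q_k|^2\omega_k\ge\frac{\pi}{12e}.$$
So Lemma 5 applies. ∎

### 4.3. The algebraic domain

Let $\Omega$ be the domain in Theorem B(3). Its defining polynomial is plurisubharmonic and has positive radial derivative away from the origin. So $\Omega$ is a bounded, star-shaped, pseudoconvex domain with smooth boundary.

Let $q$ be the function on $\mathbb{CP}^1$ given by $|\xi_1\xi_2(\xi_1-\xi_2)|^2$ on unit vectors $\xi$. Its zeros are $p_1=[1:0]$, $p_2=[0:1]$ and $p_3=[1:1]$. Near $p_i$ we have $q\asymp\operatorname{dist}(\cdot,p_i)^2$.

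Let $F$ be measurable on $\mathbb C^2$ and bounded on the unit sphere, with $F(cz)=cF(z)$ for $c\in\mathbb C$. Put $m=k+n-2$ and $\tau=m^{-1/4}$. Integrate in $w$, use polar coordinates in $z$, and substitute $t=m|z|^6$. This gives
$$\|F(z)w_1^k\|^2=C_k\int_{\mathbb{CP}^1}|F(\xi)|^2W_k(\xi)\,dA(\xi),$$
where $dA$ is Fubini–Study area and
$$W_k=\int_0^\infty\Big(1-\frac{qt+(\tau t)^{4/3}}m\Big)_+^m dt .$$

The integrand is at most $e^{-qt-(\tau t)^{4/3}}$. It is at least $3/4$ when $t\le1/(4(q+\tau))$. Hence
$$W_k\asymp(q+\tau)^{-1}$$
with absolute constants. The mass of $W_k\,dA$ is therefore comparable to $\log m$ near each $p_i$, and it stays bounded outside any neighbourhood of the three points.

Let $\nu_k$ be $W_k\,dA$ normalized to have mass one. After passing to a subsequence,
$$\nu_k\to c_1\delta_{p_1}+c_2\delta_{p_2}+c_3\delta_{p_3}\quad\text{weakly, with all }c_i>0. \tag{13}$$

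Choose $\gamma_k>0$ so that $\|\gamma_kFw_1^k\|^2=\int|F|^2d\nu_k$ for all $F$ as above. Put
$$u_k=\gamma_kz_1w_1^k,\qquad v_k=\gamma_kz_2w_1^k .$$
Then $\|u_k\|^2+\|v_k\|^2=1$. Partition $\mathbb{CP}^1$ into three Borel sets, the $i$-th containing $p_i$ in its interior. Let $\chi_i$ be their indicator functions evaluated at $[z]$. Then (7) follows from (13).

The projection $P$ commutes with the common rotation of $z_1,z_2$ and with the rotation of each $w_j$. By Taylor expansion at the origin, it follows that $P(\chi_1u_k)\in\operatorname{span}(u_k,v_k)$.

By (13), the Gram matrix of $\chi_1u_k,u_k,v_k$ converges to the Gram matrix of
$$(1,0,0),\qquad(1,0,2^{-1/2}),\qquad(0,1,2^{-1/2})$$
in $\mathbb C^3$ with weights $c_1,c_2,c_3$. These vectors are linearly independent, so (8) holds. Lemma 5 completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

Let $\Omega$ be as in Theorem C, with its Bergman metric. Theorem A(1) and the notation of §2 apply.

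**Lemma 6.** There are a solvable Lie group $G$ and a map $z\mapsto a_z\in G$ such that, on any set of pairs $(z,w)$, the distance $d(z,w)$ is bounded if and only if $a_z^{-1}a_w$ stays in a compact subset of $G$.

*Proof.* First let $\Omega$ have finite type in $\mathbb C^2$. Its Kobayashi distance is Gromov hyperbolic [Fi], and hence so is $d$. By §2, every $4\delta$-ball is covered by boundedly many $\delta$-balls. Bonk and Schramm [BS] prove that a geodesic Gromov hyperbolic space with such a covering property embeds quasi-isometrically in some real hyperbolic space. That space is a solvable Lie group with a left-invariant metric, which proves this case.

Now let $\Omega$ be bounded and convex. Define a norm
$$\|v\|_z=\sup_\ell\frac{|\ell'v|}{\operatorname{Re}\ell(z)},$$
where $\ell$ ranges over the complex affine functions with $\operatorname{Re}\ell>0$ on $\Omega$, and $\ell'$ is the linear part of $\ell$.

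By separation, $\|v\|_z<1$ implies $z+v\in\Omega$. So the Kobayashi metric is at most $\|v\|_z$, and therefore $|v|_g\le C\|v\|_z$. In the other direction, the Schwarz lemma for $\ell\circ\Phi_z$ gives $\|v\|_z\le2\kappa|v|_g$.

By John's theorem there are complex matrices $M_z$ with $|\zeta|\le\|M_z\zeta\|_z\le c_n|\zeta|$. Multiplying on the right by a unitary matrix, we may take $M_z$ upper triangular. Let $G$ be the solvable group of invertible affine maps with upper triangular linear part, and put $a_z(\zeta)=z+M_z\zeta$. Then
$$a_z^{-1}a_w(\zeta)=M_z^{-1}(w-z)+M_z^{-1}M_w\zeta .$$

Suppose $d(z,w)\le R$. Integrating $|\ell'v|\le2\kappa|v|_g\operatorname{Re}\ell$ along a geodesic gives, for every $\ell$,
$$e^{-2\kappa R}\le\frac{\operatorname{Re}\ell(w)}{\operatorname{Re}\ell(z)}\le e^{2\kappa R},\qquad|\ell(w)-\ell(z)|\le e^{2\kappa R}\operatorname{Re}\ell(z).$$
So $M_z^{-1}(w-z)$, $M_z^{-1}M_w$ and $M_w^{-1}M_z$ are bounded in terms of $R$. Thus $a_z^{-1}a_w$ stays in a compact set.

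Conversely, suppose $a_z^{-1}a_w$ stays in a compact set. Then so does its inverse, so $\|w-z\|_z$ and $\|w-z\|_w$ have a common bound. Each $\operatorname{Re}\ell$ is affine, so the same bound holds for $\|w-z\|_y$ at every point $y$ of the segment $[z,w]$. This segment therefore has bounded $g$-length. ∎

*Proof of Theorem C.* Suppose $S$ is compact. Then $\chi_YSP\chi_Y\to SP$ in norm as compact sets $Y$ exhaust $\Omega$, so $S\in\mathcal A=\mathcal T$. Also $k_z\to0$ weakly as $z\to\partial\Omega$ on these domains (see [COT, Lemma 2.4]), so $\widetilde S(z)\to0$.

Conversely, let $S\in\mathcal T$ with $\widetilde S(z)\to0$. The kernel $F$ of $SP$ is sesqui-holomorphic and satisfies
$$|F(z,w)|^2\le\|S\|^2K(z,z)K(w,w),\qquad F(z,z)=\widetilde S(z)K(z,z).$$
By (2), $\|F\|_{B(x,R+\kappa)}$ is bounded in $x$, and $\int_{B(x,\kappa)}|F(z,z)|\,dV\to0$ as $x\to\partial\Omega$. Lemma 1 therefore gives, for each $R$,
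$$\|\chi_{B(x,R)}SP\chi_{B(x,R)}\|\to0\qquad\text{as }x\to\partial\Omega. \tag{14}$$

The rest adapts Roe's argument that ghost operators are compact on spaces with Yu's property A [R]. Fix $\varepsilon>0$. By Theorem A, choose $D$ of propagation at most some $R$ with $\|D-SP\|\le\varepsilon$. Choose $\varepsilon'>0$ with $N(R+1)\|D\|\varepsilon'\le\varepsilon$.

The group $G$ of Lemma 6 is amenable. By Reiter's condition, there is a compactly supported unit vector $\xi\in L^2(G)$ whose left translates $\xi_j(y)=\xi(a_{x_j}^{-1}y)$ satisfy
$$\|\xi_i-\xi_j\|\le\varepsilon'\qquad\text{whenever }d(x_i,x_j)<R+1 .$$
By Lemma 6, there is $\rho$ such that $\{x_j:\xi_j(y)\ne0\}$ has diameter at most $\rho$ for every $y\in G$.

Define an isometry $J:L^2(\Omega)\to L^2(\Omega\times G)$ by $Ju(z,y)=u(z)\xi_j(y)$ for $z\in E_j$. For a compact set $Y\subset\Omega$, put $D'=D\chi_{\Omega\setminus Y}$. The $(i,j)$ block of $(D'\otimes I)J-JD'$ is
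$$\chi_{E_i}D'\chi_{E_j}\otimes(\xi_j-\xi_i),$$
which vanishes unless $d(x_i,x_j)<R+1$. The Schur test gives $\|(D'\otimes I)J-JD'\|\le\varepsilon$.

Each slice $Ju(\cdot,y)$ vanishes outside a set of diameter less than $\rho+1$. Applying $D'$ slice by slice, we obtain
$$\|D'\|\le\varepsilon+\sup_{x\notin Y}\|D\chi_{B(x,\rho+1)}\| .$$
Since $D\chi_{B(x,\rho+1)}=\chi_{B(x,\rho+R+2)}D\chi_{B(x,\rho+1)}$, (14) shows that the supremum is at most $2\varepsilon$ when $Y$ is large. Hence
$$\|SP-SP\chi_Y\|\le4\varepsilon .$$
The operator $P\chi_Y$ is Hilbert–Schmidt, so $S$ is compact. ∎

## References

- [AZ] S. Axler, D. Zheng, *Compact operators via the Berezin transform*, Indiana Univ. Math. J. 47 (1998).
- [B] B. Berndtsson, *Weighted estimates for the ∂̄-equation*, in Complex Analysis and Geometry, de Gruyter, 2001.
- [BC] C. Berger, L. Coburn, *Heat flow and Berezin–Toeplitz estimates*, Amer. J. Math. 116 (1994).
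- [BS] M. Bonk, O. Schramm, *Embeddings of Gromov hyperbolic spaces*, Geom. Funct. Anal. 10 (2000).
- [C] M. Cowling, *The Kunze–Stein phenomenon*, Ann. of Math. 107 (1978).
- [COT] W. Chen, H. Ouyang, X. Tang, *Toeplitz operators on Bergman spaces of bounded domains with bounded intrinsic geometry*, arXiv:2612.14332.
- [ČŞ] Ž. Čučković, S. Şahutoğlu, *Axler–Zheng type theorem on a class of domains in $\mathbb C^n$*, arXiv:1304.7199.
- [D] V. Dewage, *Toeplitz algebra of bounded symmetric domains: a quantum harmonic analysis approach via localization*, arXiv:2502.03625.
- [DDO] M. Dawson, V. Dewage, G. Ólafsson, *Quantum harmonic analysis and the differential operators on weighted Bergman spaces of bounded symmetric domains*, arXiv:2610.33428.
- [DF] H. Donnelly, C. Fefferman, *$L^2$-cohomology and index theorem for the Bergman metric*, Ann. of Math. 118 (1983).
- [DŞ] N. Doğan, S. Şahutoğlu, *Compactness of Hankel and Toeplitz operators on convex Reinhardt domains in $\mathbb C^2$*, arXiv:2501.02339.
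- [EM] K. Esmeral, E. Maximenko, *Radial Toeplitz operators on the Fock space and square-root-slowly oscillating sequences*, arXiv:1505.07906.
- [Fi] M. Fiacchi, *Gromov hyperbolicity of pseudoconvex finite type domains in $\mathbb C^2$*, Math. Ann. 382 (2022).
- [Fu] R. Fulsche, *Correspondence theory on $p$-Fock spaces with applications to Toeplitz algebras*, J. Funct. Anal. 279 (2020).
- [H1] R. Hagger, *Limit operators, compactness and essential spectra on bounded symmetric domains*, arXiv:1801.08442.
- [H2] R. Hagger, *Essential commutants and characterizations of the Toeplitz algebra*, arXiv:2002.02344.
- [LW] Y. Li, Z. Wang, *Compact Toeplitz operators via the Berezin transform on radial weighted Bergman spaces*, arXiv:2608.23733.
- [R] J. Roe, *Lectures on Coarse Geometry*, Amer. Math. Soc., 2003.
- [S] D. Suárez, *The essential norm of operators in the Toeplitz algebra on $A^p(\mathbb B_n)$*, Indiana Univ. Math. J. 56 (2007).
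- [SV] A. Schuster, D. Varolin, *Toeplitz operators and Carleson measures on generalized Bargmann–Fock spaces*, Integral Equations Operator Theory 72 (2012).
- [WX] Y. Wang, J. Xia, *Essential commutants on strongly pseudo-convex domains*, J. Funct. Anal. 280 (2021).
- [X] J. Xia, *Localization and the Toeplitz algebra on the Bergman space*, J. Funct. Anal. 269 (2015).
- [Z] A. Zimmer, *Compactness of the ∂̄-Neumann problem on domains with bounded intrinsic geometry*, J. Funct. Anal. 281 (2021); arXiv:2008.05953.
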